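\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\TT{\mathbb{T}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\p{\partial}
\def\ep{\varepsilon}
\def\uin{u^{\mathrm{in}}}
\def\oin{\omega^{\mathrm{in}}}
\numberwithin{equation}{section}

\begin{document}

\title[Finite dissipation for NSE]{Finite dissipation beyond the Onsager threshold for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a distributional solution of the incompressible Navier-Stokes equations on $\TT^d$, with data in $L^2\cap W^{1,1}$, has finite dissipation whenever $\nabla u\in L^p_tL^q$ with $p>1$, $q\ge2$ and $\frac1p+\frac1q\le1$. Neither bounded energy nor an energy inequality is assumed, and for $d\geq 3$ the hypothesis is weaker by a power than what the energy method requires. Among pairs with $p>1$, this is the largest range valid in all dimensions. In three dimensions we also cover $q<2$ when $\frac1p+\frac3q\le2$ and $p<\infty$. For the Euler equations, the dimension-free range is exactly the one in which solutions starting from rest must vanish in every dimension. Uniqueness in the energy class for the Navier-Stokes equations is not settled here.
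\end{abstract}
\maketitle

\section{Introduction}

\subsection{The incompressible Navier-Stokes equations}
A viscous incompressible fluid on the torus $\TT^d=\RR^d/\ZZ^d$, $d\ge2$, is governed by
\begin{equation}\label{eq:NSE}
\begin{cases}
\p_tu-\nu\Delta u+\D(u\otimes u)+\nabla P=0,\\
\D u=0.
\end{cases}
\end{equation}
We allow $\nu=0$, which gives the Euler equations. All velocity fields have zero spatial mean, and the time interval $[0,T]$ is finite.

\begin{definition}\label{def:weak}
Let $\uin\in L^2(\TT^d)$ be divergence-free. A divergence-free field $u\in L^2([0,T]\times\TT^d)$ is a weak solution of \eqref{eq:NSE} with initial data $\uin$ if
\[
\int_{\TT^d}\uin\cdot\varphi(0)\,dx+\int_0^T\!\!\int_{\TT^d}u\cdot(\p_t\varphi+\nu\Delta\varphi+u\cdot\nabla\varphi)\,dx\,dt=0
\]
for every divergence-free $\varphi\in C^\infty_c([0,T)\times\TT^d)$. It starts from rest if $\uin=0$, and it has finite dissipation if $\nabla u\in L^2_{t,x}$.
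\end{definition}

Two kinds of nonuniqueness are known for $\nu>0$. From smooth data, Buckmaster and Vicol \cite{BV} constructed nonunique solutions of bounded energy. Cheskidov and Luo \cite{CL} reached the class $L^p_tL^\infty\cap L^1_tW^{1,q}$ for all $p<2$ and $q<\infty$, and Cheskidov, Dai and Palasek \cite{CDP1} found examples with a single singular time. From singular data, even Leray-Hopf solutions are not unique. This was proved with a force in \cite{ABC}, and without one in \cite{HWY,HQSZ,CIJP}.

Between the two lies the question of whether a smooth datum can have a second solution of finite dissipation. It is conjectured in \cite[Conjecture 1.5]{CDP2} that on $\TT^3$ a nonzero solution in $L^\infty_tL^2\cap L^2_tH^1$ starts from rest. That conjecture was the aim of this work, and we have neither proved nor disproved it. Our results are more modest than the nonuniqueness theorems above. They identify a range of spaces in which any counterexample must already have finite dissipation, and they show that it cannot be constructed uniformly in the viscosity.

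\subsection{The Onsager threshold}
The usual route to finite dissipation is the energy balance. For instance, weak solutions in $L^4_{t,x}$ lie in the energy class and satisfy the energy equality \cite{Galdi}. This route requires control of the energy flux through high frequencies \cite{CET,CCFS}.

Consider in 3D an eddy of unit energy, diameter $\ell\ll1$ and lifetime $\ell^{5/2}$, which is one turnover time. It can carry a total flux of order one, while
\[
\|\nabla u\|_{L^p_tL^q}\sim\ell^{\frac52\left(\frac1p+\frac6{5q}-1\right)}.
\]
Hence a bound on $\nabla u$ in $L^p_tL^q$ gives no control of the flux once
\begin{equation}\label{eq:onsager}
\frac1p+\frac6{5q}>1,
\end{equation}
even if the energy is bounded. See \cite{BC} for energy equality criteria on the critical line. We show that finite dissipation persists on part of the range \eqref{eq:onsager}.

\subsection{The main theorems}
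Write $\omega=\nabla u-\nabla u^T$ for the vorticity and $p'$ for the conjugate exponent of $p$.

\begin{theorem}[Finite dissipation]\label{thm:main}
Let $d\ge2$, $\nu\ge0$ and $1<p\le2$. If $u$ is a weak solution with $\uin\in L^2\cap W^{1,1}$ and $\nabla u\in L^p_tL^{p'}$, then
\begin{equation}\label{eq:main}
\|\omega\|_{L^\infty_tL^1}+\|\nabla u\|_{L^2_{t,x}}^2\le C_{d,p}\Big(\|\nabla\uin\|_1+\|\nabla u\|_{L^p_tL^{p'}}^{p'}\Big).
\end{equation}
\end{theorem}

By H\"older's inequality, the theorem applies whenever $\nabla u\in L^p_tL^q$ with
\begin{equation}\label{eq:range}
p>1,\qquad q\ge2,\qquad\frac1p+\frac1q\le1.
\end{equation}
In three dimensions, viscosity extends the range below $q=2$.

\begin{theorem}[The 3D range]\label{thm:3d}
Let $d=3$, $\nu>0$, $1<p<\infty$, and
\[
\frac1p+\frac1q\le1,\qquad\frac1p+\frac3q\le2.
\]
Every weak solution with $\uin\in L^2\cap W^{1,1}$ and $\nabla u\in L^p_tL^q$ has finite dissipation.
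\end{theorem}

The next theorem shows that \eqref{eq:range} cannot be enlarged independently of the dimension.

\begin{theorem}[Infinite dissipation]\label{thm:flex}
Let $d\ge2$, $\nu\ge0$, $T=1$, and let $p,q\in[1,\infty]$ satisfy
\begin{equation}\label{eq:flexrange}
\frac{d+1}{\min\{p,2\}}+\frac{d-1}{q}>d+1.
\end{equation}
For every divergence-free $\bar u\in C_c^\infty((0,1)\times\TT^d)$ and $\ep>0$, there is a weak solution $u$ starting from rest such that
\[
\|\nabla(u-\bar u)\|_{L^p_tL^q}\le\ep\qquad\text{and}\qquad\nabla u\notin L^2_{t,x}.
\]
\end{theorem}

\begin{remark}\label{rem:main}
Some comments on the exponents follow.
\begin{enumerate}
\item If $q<2$ or $\frac1p+\frac1q>1$, then \eqref{eq:flexrange} holds for large $d$. So for $p>1$, the condition $\nabla u\in L^p_tL^q$ forces finite dissipation in every dimension if and only if \eqref{eq:range} holds.
\item Every pair $(p,p')$ in Theorem \ref{thm:main} satisfies \eqref{eq:onsager}. At $q=3$ we need $p\geq\frac32$, whereas the flux requires $p\geq\frac53$.
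\item We do not prove that Theorem \ref{thm:3d} is sharp. For $d=3$, condition \eqref{eq:flexrange} reads $\frac1p+\frac1{2q}>1$, and the closures of the two ranges meet only at $(p,q)=(1,\infty)$.
\item We do not claim that the solutions in Theorems \ref{thm:main} and \ref{thm:3d} have bounded energy.
\end{enumerate}
\end{remark}

\subsection{Applications to the Euler equations}
For $\nu=0$, the proof of Theorem \ref{thm:main} extends the classical principle of Lagrange that irrotational fluid remains irrotational.

\begin{theorem}\label{thm:euler}
Let $\nu=0$, and let $u$ be a weak solution with $\uin\in L^2\cap W^{1,1}$ and $\nabla u\in L^p_tL^q$, where $(p,q)$ satisfies \eqref{eq:range}. Then
\[
\big|\{x:\omega(t,x)\ne0\}\big|\le\big|\{x:\oin(x)\ne0\}\big|\qquad\text{for a.e. }t.
\]
In particular, $u=0$ if $u$ starts from rest.
\end{theorem}

By Theorem \ref{thm:flex}, the range \eqref{eq:range} is again optimal among dimension-free conditions with $p>1$. There is also a consequence for the conjecture of \cite{CDP2}.

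\begin{corollary}\label{cor:barrier}
Let $u^n$ be weak solutions starting from rest, with viscosities $\nu_n\to0$. If $\sup_n\|\nabla u^n\|_{L^2_{t,x}}<\infty$, then $u^n\to0$ in $L^2_{t,x}$.
\end{corollary}

The schemes of \cite{BV,CL,Luo} treat $\nu\Delta u$ as an error, and their estimates are uniform for $0\le\nu\le1$. No scheme with this property can produce a nontrivial solution of finite dissipation from rest, in any dimension.

\subsection{Main ideas of the proof}
For a smooth solution, the vorticity equation bounds $\|\omega\|_{L^\infty_tL^1}$ by the initial data and $\|\nabla u\|^2_{L^2_{t,x}}$. In the other direction, interpolation gives
\[
\|\nabla u\|^2_{L^2_{t,x}}\lesssim\|\nabla u\|_{L^p_tL^{p'}}^p\|\omega\|_{L^\infty_tL^1}^{2-p}.
\]
Since $2-p<1$, these two estimates close without reference to the energy.

For a weak solution with $p<2$, both quantities could be infinite, and the stretching term need not be integrable. We therefore run the argument one frequency at a time. Square integrability of $u$ gives a bound that grows like the square of the frequency. Each pass through the two estimates multiplies this growth exponent by $2-p$, and infinitely many passes remove it. The Reynolds stress of the mollified solution then tends to zero together with two derivatives, which justifies the formal computation.

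For $q<2$ in 3D we use a different functional. It agrees with the energy of a frequency block when the Reynolds number of that block is small, and grows only linearly when it is large.

\subsection{Comparison with previous works}
The $L^1$ estimate for the vorticity is due to Constantin \cite{Constantin}; see also \cite{Lions}. There it is deduced from finite dissipation, and here it is used to prove finite dissipation. The commutator estimates are those of DiPerna and Lions \cite{DL} and of Constantin, E and Titi \cite{CET}. For $p=q=2$, Theorem \ref{thm:euler} also follows from the renormalization theory of \cite{DL}, so we claim no novelty in that case or in the method behind Corollary \ref{cor:barrier}. The time-dependent frequency threshold in Section \ref{sec:viscous} is a version of the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS}.

Theorem \ref{thm:flex} is proved by the space-time scheme of Cheskidov and Luo \cite{CL}, with stronger spatial concentration. Related choices of parameters appear in \cite{Luo,LQZZ}. We include it only to show optimality. The new results are Theorems \ref{thm:main} and \ref{thm:3d}, and Theorem \ref{thm:euler} for $p<2$.

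\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|_r$ is the norm of $L^r(\TT^d)$, and $\PP$ is the Leray projection. We set $(\nabla u)_{ik}=\p_ku_i$ and $(\D A)_i=\p_kA_{ik}$. Matrices carry the Frobenius norm.
\item Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le1$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}k)$, $k\in\ZZ^d$, and let $\Delta_j=S_j-S_{j-1}$. From now on $u_j=\Delta_ju$. Since $u$ has zero mean, $u_j=0$ for $j<0$.
\item Implicit constants in $\lesssim$ depend only on $d$ and the exponents, unless stated otherwise.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:outline} deduces the theorems from three propositions. These are proved in Sections \ref{sec:stress}, \ref{sec:viscous} and \ref{sec:convex}. Appendix \ref{sec:tools} states the tools quoted from \cite{CL}.

\section{Outline of the proof}\label{sec:outline}

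\subsection{The mollified equations}
By Definition \ref{def:weak}, each Fourier coefficient of a weak solution has an absolutely continuous representative on $[0,T]$ with the prescribed initial value. Hence $U=S_ju$ is smooth in $x$, absolutely continuous in $t$, and solves
\[
\p_tU+U\cdot\nabla U-\nu\Delta U+\nabla P_j=-\D\tau_j,\qquad\tau_j:=S_j(u\otimes u)-S_ju\otimes S_ju.
\]
Its vorticity $\Omega=\nabla U-\nabla U^T$ satisfies
\begin{equation}\label{eq:vort}
\p_t\Omega+U\cdot\nabla\Omega-\nu\Delta\Omega=-\Omega\,\nabla U-\nabla U^T\Omega+r_j,\qquad|r_j|\lesssim|\nabla^2\tau_j|.
\end{equation}

We use two elementary facts. First, suppose $\p_tf+v\cdot\nabla f-\nu\Delta f=F$, where $\D v=0$ and all fields are smooth in $x$. Testing with $f/\sqrt{\delta^2+|f|^2}$ and letting $\delta\to0$ gives
\begin{equation}\label{eq:L1}
\|f\|_{L^\infty_tL^1}\le\|f(0)\|_1+\|F\|_{L^1_{t,x}}.
\end{equation}
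Second, let $1<p\le2$ and $\theta=2-p\in[0,1)$. Since $\frac1{p'}=\frac{1-\theta}p$ and $\frac1p=\frac{1-\theta}{p'}+\theta$, H\"older's inequality gives
\begin{equation}\label{eq:interp}
\|f\|_{L^{p'}_tL^p}\le\|f\|_{L^p_tL^{p'}}^{1-\theta}\|f\|_{L^\infty_tL^1}^{\theta}.
\end{equation}

\subsection{The main propositions}
The first proposition removes the error term in \eqref{eq:vort}.

\begin{proposition}\label{prop:stress}
Under the assumptions of Theorem \ref{thm:main}, $\|\nabla^2\tau_j\|_{L^1_{t,x}}\to0$ as $j\to\infty$.
\end{proposition}

The second is a Besov form of the case $q<2$ of Theorem \ref{thm:3d}.

\begin{proposition}\label{prop:viscous}
Let $d=3$, $\nu>0$, $2<p<\infty$ and $s=\frac12+\frac1p$. Let $u$ be a weak solution such that $n(t):=\sup_j2^{sj}\|u_j(t)\|_2$ belongs to $L^p(0,T)$. Then
\[
\|\nabla u\|_{L^2_{t,x}}^2\le C_{p,\nu}\Big(\|\uin\|_2^2+\int_0^Tn^p\,dt\Big).
\]
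\end{proposition}

For the third, call $(u,R)$ a \emph{Reynolds pair} if both fields lie in $C^\infty_c((0,1)\times\TT^d)$, $R$ is a symmetric matrix, and for some $P$
\[
\p_tu-\nu\Delta u+\D(u\otimes u)+\nabla P=\D R,\qquad\D u=0.
\]

\begin{proposition}\label{prop:iteration}
Assume \eqref{eq:flexrange}. For every Reynolds pair $(u,R)$ and all $\delta,L>0$, there is a Reynolds pair $(u+w,\widetilde R)$ with
\[
\|\widetilde R\|_{L^1_{t,x}}+\|\nabla w\|_{L^p_tL^q}\le\delta,\qquad
\|w\|_{L^2_{t,x}}^2\le4d\big(\|R\|_{L^1_{t,x}}+\delta\big),\qquad
\|\nabla w\|_{L^2_{t,x}}\ge L.
\]
\end{proposition}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=\|\nabla u\|_{L^p_tL^{p'}}$, and let $Y_j=\|\Omega\|_{L^\infty_tL^1}$, which is finite. The operators $S_j$ are uniformly bounded on every $L^r$. By \eqref{eq:interp},
\begin{equation}\label{eq:stretch}
\int_0^T\!\!\int_{\TT^d}|\nabla U||\Omega|\lesssim N\|\Omega\|_{L^{p'}_tL^p}\lesssim N^pY_j^\theta.
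\end{equation}
Apply \eqref{eq:L1} to \eqref{eq:vort} and use Proposition \ref{prop:stress}. As $j\to\infty$,
\[
Y_j\lesssim\|\nabla\uin\|_1+N^pY_j^\theta+o(1).
\]
Since $p/(1-\theta)=p'$, Young's inequality yields $Y_j\lesssim\|\nabla\uin\|_1+N^{p'}+o(1)$.

Next, $\D U=0$ implies $2\|\nabla U\|_2^2=\|\Omega\|_2^2\le2\int|\nabla U||\Omega|$. So \eqref{eq:stretch} gives $\|\nabla U\|^2_{L^2_{t,x}}\lesssim N^{p'}+Y_j$. For a.e.\ $t$ we have $\nabla U(t)\to\nabla u(t)$ in $L^{p'}\subset L^2$, and \eqref{eq:main} follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
If $q\ge2$, apply Theorem \ref{thm:main} with the exponent $\min\{p,2\}$. If $q<2$, then $\frac1p\le2-\frac3q<\frac12$, and Bernstein's inequality gives
\[
\|u_j\|_2\lesssim2^{j(\frac3q-\frac52)}\|\nabla u\|_q\le2^{-j(\frac12+\frac1p)}\|\nabla u\|_q\qquad(j\ge0).
\]
Thus Proposition \ref{prop:viscous} applies.
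\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
We may assume $p\le2$ and $q=p'$. Let $X(t,a)$ be the flow of $U=S_ju$, which preserves Lebesgue measure. Set
\[
G_j(a)=\int_0^T|\nabla U|(t,X(t,a))\,dt,\qquad H_j(a)=\int_0^T|r_j|(t,X(t,a))\,dt.
\]
Then $\|G_j\|_1\le C_u$ uniformly in $j$, and $\|H_j\|_1\to0$ by Proposition \ref{prop:stress}. Gr\"onwall's inequality applied to \eqref{eq:vort} gives
\[
|\Omega(t,X(t,a))|\le e^{2G_j(a)}\big(|\Omega(0,a)|+H_j(a)\big).
\]
Fix $\delta,L>0$ and put $\delta'=\frac12\delta e^{-2L}$. By Chebyshev's inequality,
\[
|\{|\Omega(t)|>\delta\}|\le|\{|\Omega(0)|>\delta'\}|+\frac{\|H_j\|_1}{\delta'}+\frac{C_u}{L}.
\]
As $j\to\infty$, we have $\Omega(0)\to\oin$ in $L^1$, and $\Omega(t)\to\omega(t)$ in $L^1$ for a.e.\ $t$. For such $t$,
\[
|\{|\omega(t)|>2\delta\}|\le|\{\oin\ne0\}|+C_u/L.
\]
Let $L\to\infty$ and then $\delta\to0$. If $\uin=0$, then $u(t)$ is curl-free and divergence-free with zero mean, so it vanishes.
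\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barrier}]
The sequence is bounded in $L^2_{t,x}$, so by the equation each Fourier coefficient is bounded in $W^{1,1}(0,T)$. Moreover $\|u^n-S_ju^n\|_{L^2_{t,x}}\le C2^{-j}$ uniformly in $n$. Hence $(u^n)$ is precompact in $L^2_{t,x}$. Every limit point is an Euler solution starting from rest with $\nabla u\in L^2_{t,x}$, and it vanishes by Theorem \ref{thm:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Start from $u^0=\bar u$ and $R^0=\mathcal R(\p_t\bar u-\nu\Delta\bar u)+\bar u\otimes\bar u$, where $\mathcal R$ is the antidivergence of Lemma \ref{lem:antidiv}. Define $(u^n,R^n)$ inductively by Proposition \ref{prop:iteration}. At step $n$, take $L$ so large that $\|\nabla u^n\|_{L^2_{t,x}}\ge n$, and take $\delta=\delta_n\le2^{-n}\ep$ so small that
\[
\delta_n\|\phi_m\|_{L^\infty_{t,x}}\le2^{-n}\quad\text{for }1\le m<n,\qquad\text{where }\phi_m:=\frac{\nabla u^m}{\|\nabla u^m\|_{L^2_{t,x}}}.
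\]
Then $u^n$ converges in $L^2_{t,x}\cap L^p_tW^{1,q}$ and $R^n\to0$ in $L^1_{t,x}$. The limit $u$ is a weak solution starting from rest, and $\|\nabla(u-\bar u)\|_{L^p_tL^q}\le\ep$. Finally,
\[
\int_0^1\!\!\int_{\TT^d}\nabla u:\phi_m\ge m-\sum_{n>m}\delta_n\|\phi_m\|_{L^\infty_{t,x}}\ge m-1.
\]
Since $\|\phi_m\|_{L^2_{t,x}}=1$ for all $m$, we have $\nabla u\notin L^2_{t,x}$.
\end{proof}

\section{Decay of the Reynolds stress}\label{sec:stress}

\subsection{The equation for one frequency block}
For a weak solution $u$ and $j\ge0$, set
\[
v=S_{j-4}u,\qquad w=u-v=\sum_{l\ge j-3}u_l,\qquad\widetilde w=\sum_{|l-j|\le3}u_l.
\]
For $1\le r\le\infty$ define
\[
Q_{j,r}(t)=\|\nabla v\|_r\|\widetilde w\|_{r'}+2^j\|w\|_2^2.
\]

\begin{lemma}\label{lem:block}
The block $u_j$ satisfies
\begin{equation}\label{eq:block}
\p_tu_j+v\cdot\nabla u_j-\nu\Delta u_j=F_j,
\end{equation}
where $F_j$ and $\tau_j$ have Fourier support in $\{|k|\le2^{j+2}\}$, and
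\[
\|F_j\|_1+2^j\|\tau_j\|_1\lesssim Q_{j,r}\qquad\text{for a.e. }t.
\]
\end{lemma}

\begin{proof}
Let $K$ be a Schwartz function on $\RR^d$ and $K_j=2^{jd}K(2^j\cdot)$. For periodic $f$ and $g$, the bound $\|f(\cdot-y)-f\|_r\le|y|\|\nabla f\|_r$ implies
\begin{equation}\label{eq:comm}
\|K_j*(fg)-f\,(K_j*g)\|_1\le C_K2^{-j}\|\nabla f\|_r\|g\|_{r'}.
\end{equation}
Put $T_j=\PP\Delta_j$. The operators $S_j$, $T_j$ and $2^{-j}\nabla T_j$ are all convolutions with kernels of this form.

The frequencies of $v$ and $v\otimes v$ are below $2^{j-2}$, so these fields are fixed by $S_j$ and annihilated by $T_j$. The frequencies of $w-\widetilde w$ and $v\otimes(w-\widetilde w)$ are above $2^{j+2}$, so these are annihilated by both operators. Also $T_j\widetilde w=u_j$. Applying $T_j$ to \eqref{eq:NSE} therefore gives \eqref{eq:block} with
\[
F_j=\big[v\cdot\nabla T_j\widetilde w-T_j\D(\widetilde w\otimes v)\big]-T_j(\widetilde w\cdot\nabla v)-T_j\D(w\otimes w).
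\]
The bracket is bounded by \eqref{eq:comm} for the kernel of $\nabla T_j$. The other two terms are bounded by the inequalities of Young and H\"older. In the same way,
\[
\tau_j=E+E^T+S_j(w\otimes w)-S_jw\otimes S_jw,\qquad E=S_j(v\otimes\widetilde w)-v\otimes S_j\widetilde w,
\]
and \eqref{eq:comm} applies to $E$. The Fourier supports can be read off from the definitions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stress}}
Let $N=\|\nabla u\|_{L^p_tL^{p'}}$ and $\theta=2-p$. For $j\ge0$ define
\[
a_j=2^j\|\Delta_j\uin\|_1,\qquad c_j=2^j\|u_j\|_{L^p_tL^{p'}},\qquad Z_j=2^j\|u_j\|_{L^\infty_tL^1}.
\]
Bernstein's inequality gives $a_j\lesssim\|\Delta_j\nabla\uin\|_1$ and $c_j\lesssim\|\Delta_j\nabla u\|_{L^p_tL^{p'}}\lesssim N$. Thus $a_j\to0$. Since $p'<\infty$, dominated convergence shows that $c_j\to0$ as well.

\medskip\noindent\textbf{Step 1: A crude bound.}
We have $\p_tu_j-\nu\Delta u_j=-T_j\D(u\otimes u)$, so by \eqref{eq:L1}
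\begin{equation}\label{eq:crude}
Z_j\lesssim a_j+4^j\|u\|_{L^2_{t,x}}^2.
\end{equation}

\medskip\noindent\textbf{Step 2: A sublinear inequality.}
By \eqref{eq:interp} and H\"older's inequality,
\[
\|u_l\|_{L^{p'}_tL^p}\le2^{-l}c_l^{1-\theta}Z_l^\theta,\qquad
\|u_l\|_{L^2_{t,x}}^2\le\|u_l\|_{L^p_tL^{p'}}\|u_l\|_{L^{p'}_tL^p}\lesssim N4^{-l}c_l^{1-\theta}Z_l^\theta.
\]
Since $\|w\|_2^2\lesssim\sum_{l\ge j-3}\|u_l\|_2^2$, it follows that
\begin{equation}\label{eq:Q}
I_j:=2^j\int_0^TQ_{j,p'}\,dt\lesssim N\sum_{l\ge j-3}4^{j-l}c_l^{1-\theta}Z_l^\theta.
\end{equation}
Here and below, sums run over $l\ge0$. By \eqref{eq:L1} and Lemma \ref{lem:block}, we have $Z_j\lesssim a_j+I_j$. Hence there is a constant $K_0$, depending on $u$ but not on $j$, such that
\begin{equation}\label{eq:recursion}
1+Z_j\le K_0\sum_{l\ge j-3}4^{j-l}(1+Z_l)^\theta.
\end{equation}

\medskip\noindent\textbf{Step 3: Removing the growth.}
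For $0\le\beta\le1$ let $M(\beta)=\sup_{j\ge0}4^{-\beta j}(1+Z_j)$. By \eqref{eq:crude}, $M(1)<\infty$. Whenever $M(\beta)<\infty$, \eqref{eq:recursion} gives
\[
1+Z_j\le K_0M(\beta)^\theta4^{\theta\beta j}\sum_{m\ge-3}4^{(\theta\beta-1)m}.
\]
Because $\theta<1$, the last sum is bounded uniformly for $\beta\in[0,1]$. So $M(\theta\beta)\le K_1M(\beta)^\theta$, with $K_1\ge1$ independent of $\beta$. By induction,
\[
4^{-\theta^nj}(1+Z_j)\le M(\theta^n)\le K_1^{1/(1-\theta)}M(1)^{\theta^n}\qquad(n\ge1).
\]
Letting $n\to\infty$ with $j$ fixed, we obtain $\sup_jZ_j\le K_1^{1/(1-\theta)}$.

Now $Z_l$ is bounded and $c_l\to0$, so \eqref{eq:Q} shows that $I_j\to0$. Bernstein's inequality and Lemma \ref{lem:block} give
\[
\|\nabla^2\tau_j\|_{L^1_{t,x}}\lesssim4^j\|\tau_j\|_{L^1_{t,x}}\lesssim I_j,
\]
which proves the proposition. \qed

\section{A truncated energy estimate}\label{sec:viscous}

This section proves Proposition \ref{prop:viscous}. Constants may depend on $p$ and $\nu$. Note that $\frac12<s<1$.

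\subsection{The inequality for one block}
Put $x_j=\|u_j\|_2$ and $y_j=\big(\sum_{l\ge j-3}x_l^2\big)^{1/2}$. In the notation of Lemma \ref{lem:block},
\[
\|\nabla v\|_2\lesssim2^{(1-s)j}n,\qquad\|w\|_2+\|\widetilde w\|_2\lesssim y_j\lesssim2^{-sj}n.
\]
Thus $Q_{j,2}\lesssim2^{(1-s)j}ny_j$. Bernstein's inequality gives $\|F_j\|_2\lesssim2^{3j/2}\|F_j\|_1$. The function $x_j$ is absolutely continuous, and testing \eqref{eq:block} with $u_j$ yields, for a.e.\ $t$,
\begin{equation}\label{eq:ode}
\dot x_j+c\,4^jx_j\le C2^{(\frac52-s)j}n\,y_j.
\end{equation}

Let $0<\eta\le1$, to be fixed below; the constants $c$ and $C$ will not depend on it. Define
\[
\Phi_j(x)=\int_0^x\min\{\xi,\eta2^{-j/2}\}\,d\xi,\qquad\Lambda(t)=\big(n(t)/\eta\big)^p.
\]
Multiply \eqref{eq:ode} by $\Phi_j'(x_j)\ge0$. There are two cases.
\begin{enumerate}
\item If $2^j\ge\Lambda$, then $n\le\eta2^{j/p}$, and so $x_j\le2^{-sj}n\le\eta2^{-j/2}$. Hence $\Phi_j'(x_j)=x_j\le y_j$, and the right-hand side is at most $C\eta4^jy_j^2$.
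\item If $2^j<\Lambda$, we use $\Phi_j'\le2^{-j/2}$ to bound the right-hand side by $C2^{(2-2s)j}n^2$. The quantity $4^jx_j^2$ obeys the same bound.
\end{enumerate}
In both cases,
\begin{equation}\label{eq:Phi}
\frac d{dt}\Phi_j(x_j)+c\,4^jx_j^2\le C\eta\,4^jy_j^2+C2^{(2-2s)j}n^2\,\mathbf 1_{\{2^j<\Lambda\}}.
\end{equation}
Since $2-2s=1-\frac2p>0$, the last term sums to
\begin{equation}\label{eq:low}
\sum_{2^j<\Lambda}2^{(2-2s)j}n^2\lesssim\Lambda^{1-\frac2p}n^2=\eta^{2-p}n^p.
\end{equation}

\subsection{Proof of Proposition \ref{prop:viscous}}
The dissipation is not yet known to be finite, so we sum with weights. For $J\ge0$ let
\[
\lambda_j=\min\{4^j,2^{J+j}\},\qquad D_J=\int_0^T\sum_{j\ge0}\lambda_jx_j^2\,dt.
\]
As $s>\frac12$ and $p>2$, we have $D_J\lesssim2^J\int_0^Tn^2\,dt<\infty$. Since $2\lambda_j\le\lambda_{j+1}\le4\lambda_j$, we also have $\sum_{j\le l+3}\lambda_j\lesssim\lambda_l$. Therefore $\sum_j\lambda_jy_j^2\lesssim\sum_l\lambda_lx_l^2$, uniformly in $J$.

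Multiply \eqref{eq:Phi} by $4^{-j}\lambda_j\le1$, integrate in time, and sum over $j$. Using $0\le\Phi_j(x)\le x^2/2$ and \eqref{eq:low}, we find
\[
cD_J\le C\|\uin\|_2^2+C\eta D_J+C\eta^{2-p}\int_0^Tn^p\,dt.
\]
Choose $\eta$ so that $C\eta\le c/2$, absorb the middle term, and let $J\to\infty$. \qed

\section{Convex integration in space-time}\label{sec:convex}

This section proves Proposition \ref{prop:iteration} by the method of \cite{CL}. Constants may depend on $(u,R)$, $\delta$ and $\nu$, but not on the large parameter $\mu$.

\subsection{Choice of parameters}
By \eqref{eq:flexrange}, we can fix $0<\gamma\le\frac12$ and then $1<r<2$ such that
\[
4\gamma\le\frac{d+1}{\min\{p,2\}}+\frac{d-1}q-(d+1),\qquad(d-1)\Big(1-\frac1r\Big)\le\gamma.
\]
Let $\sigma=\lceil\mu^\gamma\rceil$. Let $\kappa=\mu^{d+1-4\gamma}$ if $p\le2$, and $\kappa=1$ if $p>2$.

Fix $g_*\in C_c^\infty((0,1))$ with $\int g_*^2=1$. Extend $\kappa^{1/2}g_*(\kappa t)$ from $[0,1]$ to a $1$-periodic function $g_\kappa$, and set $g(t)=g_\kappa(\sigma t)$ and $h(t)=\int_0^t(g^2-1)$. On $[0,1]$,
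\[
\|g\|_{L^2}=1,\qquad\|g\|_{L^p}\lesssim\kappa^{\frac12-\frac1p},\qquad\|g'\|_{L^1}\lesssim\sigma\kappa^{\frac12},\qquad|h|\le\sigma^{-1}.
\]

\subsection{The velocity perturbation}
We use $\Gamma_k$, $W_k$ and $A_k$ from Lemma \ref{lem:mikado}. Let $\rho=2\sqrt{\delta^2+|R|^2}$. Choose a nonzero $\zeta\in C_c^\infty((0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on the temporal support of $R$. Put $b_k=\zeta\rho^{1/2}\Gamma_k(\Id-R/\rho)$, so that
\begin{equation}\label{eq:cancel}
\sum_kb_k^2\,e_k\otimes e_k=\zeta^2\rho\Id-R.
\end{equation}
Define
\[
w^{(p)}=g\sum_kb_kW_k(\sigma x),\qquad\Psi=\sigma^{-1}g\sum_kb_kA_k(\sigma x),\qquad w=\D\Psi+h\,\PP\D R.
\]
Since $\Psi$ is skew-symmetric, $w$ is divergence-free with zero mean. We have $\D\Psi-w^{(p)}=\sigma^{-1}g\sum_kA_k(\sigma x)\nabla b_k$. Lemma \ref{lem:mikado} and the choice of parameters give
\begin{gather}
\|w-w^{(p)}\|_{L^2_{t,x}}+\|w-\D\Psi\|_{L^2_{t,x}}\lesssim\sigma^{-1},\qquad\|\Psi\|_{L^2_{t,x}}\lesssim(\sigma\mu)^{-1},\label{eq:correctors}\\
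\|\nabla w\|_{L^p_tL^q}\lesssim\kappa^{\frac12-\frac1p}\sigma\mu^{\frac{d+1}2-\frac{d-1}q}+\sigma^{-1}\lesssim\mu^{-\gamma}.\label{eq:small}
\end{gather}

Next we compute $\|w^{(p)}\|^2_{L^2_{t,x}}$. The cross terms contribute $O(\mu^{-1})$. Averaging over cubes of side $\sigma^{-1}$ replaces $|W_k(\sigma x)|^2$ by its mean $1$, and integrating $g^2-1=h'$ by parts replaces $g^2$ by $1$. Each replacement costs $O(\sigma^{-1})$. Hence, as $\mu\to\infty$,
\[
\|w\|_{L^2_{t,x}}^2\longrightarrow B:=\int_0^1\!\!\int_{\TT^d}\sum_kb_k^2.
\]
The trace of \eqref{eq:cancel} lies between $\frac d2\zeta^2\rho$ and $\frac{3d}2\zeta^2\rho$. So $0<B\le3d(\|R\|_{L^1_{t,x}}+\delta)$, which gives the required $L^2_{t,x}$ bound for large $\mu$. Moreover,
\[
-\int_0^1\!\!\int_{\TT^d}\nabla w:\Psi=\int_0^1\!\!\int_{\TT^d}w\cdot\D\Psi\longrightarrow B>0,
\]
so \eqref{eq:correctors} implies $\|\nabla w\|_{L^2_{t,x}}\to\infty$.

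\subsection{The new Reynolds stress}
Let $G_k=W_k\otimes W_k-e_k\otimes e_k$, which has zero mean and zero divergence. Then $G_k(\sigma x)\nabla b_k^2=\D(b_k^2G_k(\sigma x))$ has zero mean. With $\mathcal B$ from Lemma \ref{lem:antidiv}, set
\[
R_{\mathrm{osc}}=g^2\sum_{k\ne k'}b_kb_{k'}(W_k\otimes W_{k'})(\sigma x)+g^2\sum_k\mathcal B\big(\nabla b_k^2,G_k(\sigma\cdot)\big)+h\,\p_tR.
\]
By \eqref{eq:cancel} and $h'=g^2-1$, the field
\[
\p_t(h\,\PP\D R)+\D(w^{(p)}\otimes w^{(p)}+R)-\D R_{\mathrm{osc}}
\]
is a gradient. Therefore $(u+w,\widetilde R)$ is a Reynolds pair, where
\[
\widetilde R=R_{\mathrm{osc}}+\mathcal R\D\p_t\Psi+\big(w\otimes w-w^{(p)}\otimes w^{(p)}\big)+\big(u\otimes w+w\otimes u-\nu\nabla w-\nu\nabla w^T\big).
\]

We estimate the four terms in $L^1_{t,x}$. The first is $O(\mu^{-1}+\sigma^{-1})$ by Lemmas \ref{lem:mikado} and \ref{lem:antidiv}. For the second, the boundedness of $\mathcal R\D$ on $L^r$ gives
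\[
\|\mathcal R\D\p_t\Psi\|_{L^1_tL^r}\lesssim\kappa^{\frac12}\mu^{-\frac{d+1}2+(d-1)(1-\frac1r)}\le\mu^{-\gamma}.
\]
The third is $O(\sigma^{-1})$ by \eqref{eq:correctors}. The fourth is $O(\mu^{-\gamma})$ by \eqref{eq:small} and Poincar\'e's inequality. Taking $\mu$ large proves Proposition \ref{prop:iteration}. \qed

\appendix
\section{Some technical tools}\label{sec:tools}

The first lemma combines \cite[Lemma 4.2 and Theorem 4.3]{CL}. The Mikado flows in it originate in \cite{DS}.

\begin{lemma}\label{lem:mikado}
There are finitely many unit vectors $e_k$ and smooth functions $\Gamma_k$ such that $S=\sum_k\Gamma_k(S)^2e_k\otimes e_k$ for all symmetric $S$ with $|S-\Id|\le\frac12$. For every large $\mu$ there are smooth vector fields $W_k$ and skew-symmetric matrix fields $A_k$ on $\TT^d$ with
\[
W_k=\D A_k,\qquad\D(W_k\otimes W_k)=0,\qquad\int_{\TT^d}W_k\otimes W_k=e_k\otimes e_k.
\]
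For $m\ge0$, $1\le r\le\infty$ and $k\ne k'$, they satisfy
\[
\|\nabla^mW_k\|_r+\mu\|\nabla^mA_k\|_r\lesssim_m\mu^{m+(d-1)(\frac12-\frac1r)},\qquad\|W_k\otimes W_{k'}\|_1\lesssim\mu^{-1}.
\]
\end{lemma}

The second is taken from \cite[Appendix B]{CL}.

\begin{lemma}\label{lem:antidiv}
There are a linear operator $\mathcal R$ and a bilinear operator $\mathcal B$, taking smooth fields to smooth symmetric matrix fields, with the following properties.
\begin{enumerate}
\item For every vector field $f$, $\D\mathcal Rf=f-\int_{\TT^d}f$. The operator $\mathcal R\D$ is bounded on $L^r$ for $1<r<\infty$.
\item For every vector field $f$, every symmetric matrix field $G$ with zero mean, and every positive integer $\sigma$,
\[
\D\mathcal B(f,G)=Gf-\int_{\TT^d}Gf,\qquad\|\mathcal B(f,G(\sigma\cdot))\|_1\lesssim\sigma^{-1}\|f\|_{C^1}\|G\|_1.
\]
\end{enumerate}
\end{lemma}

\end{document}
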